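\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof}\ }
                      {\hfill {\large $\bullet$}\end{trivlist}}

\title{An Almost Product Evaluation of Hankel Determinants\\
by Row and Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E\u{g}ecio\u{g}lu, Redmond and Ryavec found two {\em almost product} formulas
for the Hankel determinants of the polynomials
$\sum_m \binom{2k+2-m}{k-m}x^m$. Their proof uses multilinear operators and
three auxiliary identities to derive a second order differential equation,
which is then solved.

We give a short proof of both formulas by row and column operations.
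A triangular change of basis turns the Hankel matrix into
$[\delta_{ij}-(x+2)\min(i,j)-2x\,ij]$, and the difference of two consecutive
leading minors of this matrix reduces to a triangular determinant.
All of the calculations are done by hand and are written out.
\end{abstract}

\section{Introduction}
\label{introduction}

Many Hankel determinants $\det[a_{i+j}]_{0\le i,j\le n}$ with binomial entries
are products of simple factors. The methods for finding such evaluations are
surveyed by Krattenthaler \cite{K99,K05}. When there is no product formula, the
determinant may still be a short sum of products. E\u{g}ecio\u{g}lu, Redmond and
Ryavec \cite{ERR08} called such a sum an {\em almost product}, and in
\cite{ERR10} they developed a calculus of $\gamma$-operators for proving
evaluations of this kind.

The main theorem of \cite{ERR10} concerns the polynomials and determinants
\begin{equation}
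\label{defs}
a_k(x)=\sum_{m=0}^k\binom{2k+2-m}{k-m}x^m ,
\qquad
H_n(x)=\det[a_{i+j}(x)]_{0\le i,j\le n}.
\end{equation}
Thus $a_0=1$, $a_1=4+x$, $a_2=15+5x+x^2$, while $H_0=1$, $H_1=-1-3x$,
$H_2=-1-x+5x^2$.

\begin{theorem}[{\cite[Theorem 1]{ERR10}}]
\label{main}
For every $n\ge 0$, the determinant in (\ref{defs}) is given by
\begin{equation}
\label{at2}
H_n(x)=(-1)^n\sum_{k=0}^n\left[(2n+3)\binom{n+k}{2k+1}
+(2k+1)\binom{n+k+1}{2k+1}\right](x-2)^k
\end{equation}
and also by
\begin{multline}
\label{atm2}
H_n(x)=\sum_{k=0}^n(-1)^k\left[(n+k+1)\binom{n+k}{2k}
+(2n+4k+1)\binom{n+k}{2k+1}\right.\\
\left.{}+8(k+1)\binom{n+k+1}{2k+3}\right](x+2)^k .
\end{multline}
\end{theorem}

The proof in \cite{ERR10} starts from three identities for the $a_k$, one of
which is guessed and left to an automatic prover. The $\gamma$-operators convert
them into five linear equations and two differentiation formulas for shifted
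Hankel determinants. Elimination gives a second order differential equation for
$H_n$. This is solved by power series at $x=\pm2$, and the initial values
$H_n(\pm2)$ are obtained from a separate nonlinear recursion.

The proof given here consists of three steps:
\begin{enumerate}
\item[(I)] Show that
$H_n=\det[\delta_{ij}-(x+2)\min(i,j)-2x\,ij]_{0\le i,j\le n}$.
\item[(II)] Evaluate $H_n-H_{n-1}$ by row reduction, and sum over $n$.
\item[(III)] Read off the coefficients of $(x-2)^k$ and $(x+2)^k$.
\end{enumerate}
No result of \cite{ERR10} is used. The only fact we quote is the textbook
generating function of the numbers $\binom{2l+r}{l}$.

The technique of Step (I) is not new. It is the transformation of determinants
through two-variable generating functions, as described by Gessel and Xin
\cite[Section 4]{GX06}. We combine it with two classical devices: passing to the
reciprocal of a series, and parametrizing the Catalan generating function
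rationally. Our contribution is the form of the resulting matrix and its
evaluation in Step (II).

Several related determinants have been treated without $\gamma$-operators.
Cigler \cite{C12} used orthogonal polynomials to reprove E\u{g}ecio\u{g}lu's
evaluations for entries $\sum_m s_{k-m}x^m$, where $s_k$ is a Catalan number or
a central binomial coefficient. The entries in (\ref{defs}) are not of this form
for any sequence $s_k$. The determinants with numerical entries
$\binom{2k+r}{k}$, which include $H_n(0)$ and $H_n(1)$, were studied by Wang and
Xin \cite{WX18} and by Cigler and Tyson \cite{CT18}. The latter paper also uses
a triangular change of basis, and a matrix built from $\min(i,j)$ occurs there
as the inverse of a tridiagonal matrix. For indeterminate $x$, we know of no
earlier proof of Theorem \ref{main} besides the original one.

Section \ref{preliminaries} fixes notation and records two expansions of the
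Chebyshev polynomials. Steps (I), (II) and (III) are carried out in Sections
\ref{matrix}, \ref{reduction} and \ref{expansions}, and Section
\ref{discussion} comments on the scope of the argument. The generating function
identity used in Step (I) is proved in the Appendix.

\section{Preliminaries}
\label{preliminaries}

All power series are formal, with coefficients in $\mathbb{Q}[x]$, and quotients
of series are taken in the field of fractions. Rows and columns are numbered
from $0$. Put
$$
D=1+xt+t^2,\qquad \frac1D=\sum_{n\ge0}U_n t^n,\qquad U_{-1}=0 ,
$$
so that $U_n$ is the Chebyshev polynomial of the second kind evaluated at
$-x/2$. Since $D=(1\pm t)^2+(x\mp2)t$, the geometric series gives
$$
\frac1D=\sum_{k\ge0}\frac{(-t)^k(x\mp2)^k}{(1\pm t)^{2k+2}} .
$$
Comparing coefficients of $t^n$, we have for $n\ge-1$
\begin{equation}
\label{U}
U_n=(-1)^n\sum_{k\ge0}\binom{n+k+1}{2k+1}(x-2)^k
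=\sum_{k\ge0}(-1)^k\binom{n+k+1}{2k+1}(x+2)^k .
\end{equation}

\section{The transformed matrix}
\label{matrix}

Let $f(y)=\sum_{k\ge0}a_k(x)y^k$. We need one identity for this series.

\begin{lemma}
\label{identity}
If $y=-u/(1-u)^2$, then
\begin{equation}
\label{pf}
\frac{1}{yf(y)}=-\frac1u-\frac{x+2}{1-u}+2xy .
\end{equation}
\end{lemma}

The proof amounts to summing a geometric series, and is in the Appendix.
Each of the three terms on the right of (\ref{pf}) contributes one term to the
entries of the following matrix.

\begin{proposition}
\label{minprop}
For $n\ge0$ we have $H_n=\det M_n$, where
$$
M_n=\big[\,\delta_{ij}-(x+2)\min(i,j)-2x\,ij\,\big]_{0\le i,j\le n}.
$$
\end{proposition}

\begin{proof}
Put $y=-u/(1-u)^2$ and $z=-v/(1-v)^2$. From
$\sum_{k,l\ge0}a_{k+l}y^kz^l=(yf(y)-zf(z))/(y-z)$ we get
$$
K:=\sum_{k,l\ge0}a_{k+l}\,\frac{y^k}{f(y)}\,\frac{z^l}{f(z)}
=\frac{yz}{y-z}\left(\frac1{zf(z)}-\frac1{yf(y)}\right).
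$$
We compute the coefficient of $u^iv^j$ in $K$, for $0\le i,j\le n$, from each of
these two expressions.

Let $P_{ik}$ be the coefficient of $u^i$ in $y^k/f(y)$. This series begins with
$(-u)^k$, so $P=[P_{ik}]_{0\le i,k\le n}$ is lower triangular with diagonal
entries $\pm1$. By the first expression, the coefficient of $u^iv^j$ in $K$ is
the $(i,j)$ entry of $PAP^T$, where $A=[a_{k+l}]_{0\le k,l\le n}$.

For the second expression, Lemma \ref{identity} gives
$$
\frac1{zf(z)}-\frac1{yf(y)}
=\frac{v-u}{uv}-(x+2)\frac{v-u}{(1-u)(1-v)}-2x(y-z),
$$
while $1/y=2-u-1/u$ and $1/z=2-v-1/v$ give
$$
\frac{y-z}{yz}=\frac1z-\frac1y=\frac{(v-u)(1-uv)}{uv}.
$$
Dividing,
$$
K=\frac1{1-uv}-(x+2)\frac{uv}{(1-u)(1-v)(1-uv)}-2x\frac{uv}{(1-u)^2(1-v)^2}.
$$
The coefficients of $u^iv^j$ in these three fractions are $\delta_{ij}$,
$\min(i,j)$ and $ij$. Hence $PAP^T=M_n$, and $(\det P)^2=1$.
\end{proof}

\noindent
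{\bf Example:} For $n=2$,
$$
P=\begin{bmatrix}1&0&0\\ 4+x&-1&0\\ 9+5x&-6-x&1\end{bmatrix},
\qquad
PAP^T=M_2=\begin{bmatrix}1&0&0\\ 0&-1-3x&-2-5x\\ 0&-2-5x&-3-10x\end{bmatrix},
$$
and $H_2=(1+3x)(3+10x)-(2+5x)^2=-1-x+5x^2$.

\section{The row reduction}
\label{reduction}

\begin{proposition}
\label{diffprop}
For $n\ge1$,
\begin{equation}
\label{diff}
H_n-H_{n-1}=-(x+2+2nx)\,U_{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
The last row of $M_n$ is $(0,\ldots,0,1)-(x+2+2nx)(0,1,\ldots,n)$.
By linearity in this row,
$$
H_n=H_{n-1}-(x+2+2nx)\det N,
$$
where $N$ is $M_n$ with its last row replaced by $(0,1,\ldots,n)$.

For each $i<n$, add $x+2+2ix$ times the last row of $N$ to row $i$. The $(i,j)$
entry becomes $\delta_{ij}+(x+2)\max(j-i,0)$. Identify a row $(r_0,\ldots,r_n)$
with the series $\sum_j r_jt^j$ modulo $t^{n+1}$. Then row $i<n$ is $t^i\phi$,
where
$$
\phi=1+\frac{(x+2)t}{(1-t)^2}=\frac{D}{(1-t)^2},
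$$
and the last row is
$$
\frac{t}{(1-t)^2}=\frac tD\,\phi=\sum_{i\ge0}U_{i-1}\,t^i\phi .
$$
Now subtract $U_{i-1}$ times row $i$ from the last row, for each $i<n$. The
result is an upper triangular matrix with diagonal $1,\ldots,1,U_{n-1}$.
Therefore $\det N=U_{n-1}$.
\end{proof}

\begin{corollary}
\label{closedcor}
For $n\ge0$,
\begin{equation}
\label{closed}
H_n=U_n-U_{n-1}+2x\,\frac{d}{dx}\,(U_n+U_{n-1}).
\end{equation}
\end{corollary}

\begin{proof}
Multiply (\ref{diff}) by $t^n$ and sum over $n\ge1$. Since $H_0=1$,
$$
(1-t)\sum_{n\ge0}H_nt^n
=1-(x+2)\frac tD-2xt\,\frac{\partial}{\partial t}\,\frac tD
=\frac{(1-t)^2}{D}-\frac{2xt(1-t^2)}{D^2}.
$$
Thus
\begin{equation}
\label{gf}
\sum_{n\ge0}H_nt^n=\frac{1-t}{D}-\frac{2xt(1+t)}{D^2}
=\frac{1-t}{D}+2x\,\frac{\partial}{\partial x}\,\frac{1+t}{D},
\end{equation}
and (\ref{closed}) is the coefficient of $t^n$.
\end{proof}

\section{The two expansions}
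\label{expansions}

It remains to substitute (\ref{U}) into (\ref{closed}). Fix $n\ge0$ and write
$$
b_k=\binom{n+k}{2k},\qquad c_k=\binom{n+k}{2k+1}\qquad(k\ge0).
$$
Both vanish for $k>n$. Pascal's rule and the factorial formula give
\begin{equation}
\label{bc}
\binom{n+k+1}{2k+1}=b_k+c_k,\qquad
2(k+1)b_{k+1}=(n+k+1)c_k,\qquad
(2k+1)c_k=(n-k)b_k .
\end{equation}

\subsection{Expansion at $x=2$}

By (\ref{U}), the coefficients of $(-1)^n(x-2)^k$ in $U_n$ and $U_{n-1}$ are
$b_k+c_k$ and $-c_k$. Write $2x=2(x-2)+4$ in (\ref{closed}). By (\ref{bc}), the
coefficient of $(-1)^n(x-2)^k$ in $H_n$ is
\begin{align*}
(b_k+2c_k)+2kb_k+4(k+1)b_{k+1}
&=(2k+1)b_k+(2n+2k+4)c_k\\
&=(2n+3)c_k+(2k+1)(b_k+c_k).
\end{align*}
This is (\ref{at2}).

\subsection{Expansion at $x=-2$}

By (\ref{U}), the coefficients of $(-1)^k(x+2)^k$ in $U_n$ and $U_{n-1}$ are
$b_k+c_k$ and $c_k$. Write $2x=2(x+2)-4$ in (\ref{closed}). By (\ref{bc}), the
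coefficient of $(-1)^k(x+2)^k$ in $H_n$ is
\begin{align*}
&b_k+2k(b_k+2c_k)+4(k+1)(b_{k+1}+2c_{k+1})\\
&\qquad=(2k+1)b_k+(2n+6k+2)c_k+8(k+1)c_{k+1}\\
&\qquad=(n+k+1)b_k+(2n+4k+1)c_k+8(k+1)c_{k+1}.
\end{align*}
This is (\ref{atm2}), and the proof of Theorem \ref{main} is complete.

\section{Discussion}
\label{discussion}

The generating function (\ref{gf}) is stated in \cite[Theorem 3]{ERR10} as a
consequence of (\ref{at2}). Here it comes first, and both almost products are
read off from it. We never divide by a Hankel determinant, so no nonvanishing
assumption is needed.

The entries $a_k$ enter the proof only through Lemma \ref{identity}. Suppose
more generally that a power series $f$ satisfies
$$
\frac1{yf(y)}=-\frac1u-\frac{p}{1-u}+qy+r,\qquad y=-\frac{u}{(1-u)^2},
$$
with $p,q,r$ independent of $u$. The constant $r$ cancels in $K$, and the same
row and column operations apply with $p$ and $q$ in place of $x+2$ and $2x$.
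The Hankel determinants of $f$ therefore have the generating function
$$
\frac{1-t}{(1-t)^2+pt}-\frac{q\,t(1+t)}{\big((1-t)^2+pt\big)^2}.
$$
For instance, replacing $2k+2$ by $2k+1$ in (\ref{defs}) divides $f$ by $1-u$.
Then $p=2x$, $q=0$ and $r=x-1$, and the determinants are
$\sum_k\binom{n+k}{2k}(-2x)^k$. This is the $(2,1)$-case considered in
\cite{ERR08}.

The argument does rely on the quadratic equation of the Catalan generating
function. It does not cover the entries $\binom{3k+1}{k}$, for which the
differential equation method of \cite{ERR08} was devised.

\section{Appendix: Proof of Lemma \ref{identity}}

Let $C=2/(1+\sqrt{1-4y})$ be the generating function of the Catalan numbers.
For every integer $r\ge0$ we have the classical formula \cite[(5.72)]{GKP}
$$
\sum_{l\ge0}\binom{2l+r}{l}y^l=\frac{C^{\,r}}{\sqrt{1-4y}} .
$$
Setting $k=l+m$ in (\ref{defs}) gives
$$
f(y)=\sum_{m\ge0}(xy)^m\sum_{l\ge0}\binom{2l+m+2}{l}y^l
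=\frac{C^2}{\sqrt{1-4y}\,(1-xyC)},
$$
an equivalent form of which also appears in \cite{ERR10}. For $y=-u/(1-u)^2$ we
have $\sqrt{1-4y}=(1+u)/(1-u)$ and $C=1-u$. Therefore
$$
\frac1{yf(y)}=-\frac{(1+u)(1-u+xu)}{u(1-u)^2}
=-\frac{(1-u)^2+(x+2)u(1-u)+2xu^2}{u(1-u)^2}
=-\frac1u-\frac{x+2}{1-u}+2xy ,
$$
which is (\ref{pf}). \hfill {\large $\bullet$}

\end{document}
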